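\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\muk}{\mu_k^{\mathrm S}}

\begin{document}

\title[Harmonic LCM patterns and sunflowers]{Harmonic LCM patterns and sunflowers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge3$, let $f_k(N)$ be the largest sum of reciprocals of a subset of
$\{1,\dots,N\}$ in which no $k$ distinct elements have all their pairwise least
common multiples equal, and let $\muk$ be the Erd\H{o}s--Szemer\'edi
$k$-sunflower-free capacity. We give a short proof that, for every fixed
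$0<\theta\le1$,
$$
(\log N)^{\frac1\theta\log(\muk-1+\theta)-o(1)}\le f_k(N)\le(\log N)^{\muk-1+o(1)}.
$$
The case $\theta=1$ is due to Tang and Zhang, and letting $\theta\to0$ gives their
theorem that $\muk=2$ if and only if $f_k(N)=(\log N)^{1-o(1)}$. The proof consists
of two short lemmas and a binomial expansion, and Mertens' theorem is the only
result quoted. The same lemmas yield the explicit lower bound of Tang and Zhang
and the formula of Luo, Yang and Zhu for the exponent of $f_k(N)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and background}
Throughout, $k\ge3$ is a fixed integer and $[N]:=\{1,\dots,N\}$. A set of positive
integers is \emph{LCM-$k$-free} if it has no $k$ distinct elements whose
$\binom k2$ pairwise least common multiples all agree. In 1970,
Erd\H{o}s~\cite{Er70} asked for the order of growth of
\[
f_k(N):=\max\Bigl\{\sum_{a\in A}\frac1a:\ A\subseteq[N]\text{ is LCM-$k$-free}\Bigr\},
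\]
and proved that $f_k(N)\ll_k\log N/\log\log N$. The question is Problem~\#856 in
Bloom's collection~\cite{EP856}. We measure lower bounds by
\[
\gamma_k:=\liminf_{N\to\infty}\frac{\log f_k(N)}{\log\log N},
\]
so that $\gamma_k\ge c$ means exactly that $f_k(N)\ge(\log N)^{c-o(1)}$. From
$1\le f_k(N)\le1+\log N$ we have $0\le\gamma_k\le1$.

Tang and Zhang~\cite{TZ25} bounded $f_k(N)$ by powers of $\log N$ and tied the
problem to the sunflower conjecture. The purpose of this note is to give a simpler
proof of their results.

\subsection{An explicit lower bound}
The first of these results is \cite[Theorem~1.2]{TZ25}.

\begin{thm}[Tang--Zhang]\label{thm:explicit}
As $N\to\infty$, we have $f_k(N)\ge(\log N)^{c_k-o(1)}$, where
\[
c_k:=\frac{k-2}{e\,((k-2)!)^{1/(k-2)}}.
\]
\end{thm}

In~\cite{TZ25}, this bound and the two lower bounds discussed below each have
their own construction. We use one construction for all three.

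\subsection{The relation to sunflowers}
A \emph{$k$-sunflower} consists of $k$ distinct sets whose pairwise intersections
all agree, and a \emph{$k$-cosunflower} consists of $k$ distinct sets whose pairwise
unions all agree. Complementation in a ground set exchanges the two notions. Write
$F_k(n)$ for the largest size of a family of subsets of $[n]$ containing no
$k$-sunflower. The \emph{$k$-sunflower-free capacity} is
\[
\muk:=\limsup_{n\to\infty}F_k(n)^{1/n}\in[1,2].
\]
Erd\H{o}s and Szemer\'edi~\cite{ErSz78} conjectured that $\muk<2$. The central
result of Tang and Zhang \cite[Theorem~1.4]{TZ25} recasts this conjecture in terms
of $f_k(N)$.

\begin{thm}[Tang--Zhang]\label{thm:equivalence}
The equality $\muk=2$ holds if and only if $f_k(N)=(\log N)^{1-o(1)}$ as
$N\to\infty$.
\end{thm}

We obtain it as the limiting case $\theta\to0$ of the following estimate.

\begin{thm}\label{thm:main}
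For every fixed $0<\theta\le1$, as $N\to\infty$,
\[
(\log N)^{\frac1\theta\log(\muk-1+\theta)-o(1)}\le f_k(N)\le(\log N)^{\muk-1+o(1)}.
\]
\end{thm}

The upper bound is \cite[Theorem~1.5]{TZ25}, and the lower bound at $\theta=1$,
with exponent $\log\muk$, is \cite[Theorem~1.6]{TZ25}. The lower bound for
$\theta<1$ appears to be new, as does the quantitative form of
Theorem~\ref{thm:equivalence} that it implies.

\begin{cor}\label{cor:quantitative}
We have $\frac12(1-\gamma_k)^2\le2-\muk\le1-\gamma_k$.
\end{cor}

The difficult half of Theorem~\ref{thm:equivalence} is the lower bound for
$f_k(N)$. Its proof in~\cite{TZ25} adapts a theorem of Alon, Shpilka and
Umans~\cite{ASU13} to produce large cosunflower-free families of sparse sets,
passes to a product measure by estimating binomial coefficients, and then bounds
the contribution of the integers exceeding $N$. We argue in the opposite
direction, and none of these steps is needed. The number $\gamma_k$ bounds a
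weighted size of \emph{every} uniform cosunflower-free family, with no error term
(Lemma~\ref{lem:lower}). Summing this bound over all links of a single family
gives, by the binomial theorem,
\begin{equation}\label{eq:key}
\muk\le1-\theta+e^{\gamma_k\theta}\qquad(0<\theta\le1),
\end{equation}
which is the lower bound of Theorem~\ref{thm:main}. For the upper bound we keep
the double counting of~\cite{Er70,TZ25}, but multiply by a complete Euler product.
The count then becomes an identity, and the Sathe--Selberg theorem used
in~\cite{TZ25} drops out.

The closest later work is that of Chojecki~\cite{Ch26} and of Luo, Yang and
Zhu~\cite{LYZ26}; for the former we rely on the account in the latter. Chojecki
introduced weighted sunflower capacities and observed that the limit inferior
defining $\gamma_k$ is a limit. Luo, Yang and Zhu proved this in detail and
expressed $\gamma_k$ through the largest size $M_k(n,r)$ of a
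$k$-cosunflower-free family of $r$-subsets of $[n]$.

\begin{thm}[Chojecki; Luo--Yang--Zhu]\label{thm:exponent}
As $N\to\infty$, we have $f_k(N)=(\log N)^{\gamma_k+o(1)}$. Moreover,
\[
\gamma_k=\sup_{n\ge r\ge1}\frac r{en}M_k(n,r)^{1/r}.
\]
\end{thm}

The paper~\cite{LYZ26} also recovers Theorem~\ref{thm:explicit} and the case
$\theta=1$ of Theorem~\ref{thm:main}, but it does not treat
Theorem~\ref{thm:equivalence}. Our two lemmas are restatements of Corollary~5.1
and Theorem~3.1 there, with shorter proofs: we need no existence theorem for
weighted capacities, no greedy partition of the primes with cutoffs depending on
$N$, and no estimate for truncated sums over squarefree integers.
Theorem~\ref{thm:exponent} is not used in the other proofs. We include it because
it follows from the two lemmas in a few lines.

Buci\'c, He and Lee~\cite{BHL26} recently proved the Erd\H{o}s--Szemer\'edi
conjecture by the polynomial method; a short proof with better bounds is given by
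Costa and Della Fiore \cite[Section~2]{CDF26}. Combined with the upper bound of
Tang and Zhang, this proves Theorem~\ref{thm:equivalence} in another way, by
showing that both of its sides are false. We use neither these results nor the
polynomial method, and Theorem~\ref{thm:main} and
Corollary~\ref{cor:quantitative} retain their content when $\muk<2$. The binomial
expansion over links is itself a known device. It is used in
\cite[Section~2]{CDF26} to increase the weight in a bound for sunflower-free
families, and a similar expansion is applied to cap sets in
\cite[Section~9.1]{Lu26}. Our observation is that it can replace the difficult
part of~\cite{TZ25}.

Section~\ref{sec:prelim} sets out notation and Mertens' theorem.
Section~\ref{sec:lower} contains the construction and the proof of
Theorem~\ref{thm:explicit}, and Section~\ref{sec:upper} contains the double
counting. Theorems~\ref{thm:main} and~\ref{thm:equivalence} and
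Corollary~\ref{cor:quantitative} are deduced in Section~\ref{sec:equivalence}, and
Theorem~\ref{thm:exponent} in Section~\ref{sec:exponent}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural, $p$ is always a prime, and $\omega(m)$ counts the distinct
primes dividing $m$. For a finite set $A$ of positive integers we put
$h(A):=\sum_{a\in A}1/a$. A family of sets is \emph{uniform} if its members all
have the same size. We take $[0]=\varnothing$ and $0^0=1$. The symbols $O$, $o$,
$\ll$ and $\asymp$ have their usual meanings, with dependence on fixed parameters
allowed.

\subsection{The analytic input}
Mertens' theorem \cite[Theorem~2.7]{MoVa07} states that, for an absolute
constant~$b$,
\begin{equation}\label{eq:mertens}
\sum_{p\le x}\frac1p=\log\log x+b+o(1)\qquad(x\to\infty).
\end{equation}
It follows that, for fixed $z>0$,
\begin{equation}\label{eq:euler}
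\prod_{p\le x}\Bigl(1+\frac zp\Bigr)\asymp
\prod_{p\le x}\Bigl(1+\frac z{p-1}\Bigr)\asymp(\log x)^z,
\end{equation}
because in both products the factor at $p$ has logarithm $z/p+O(1/p^2)$.

\section{A lower bound from a finite family}\label{sec:lower}

As in~\cite{TZ25,LYZ26}, we replace the points of a set system by buckets of
primes and take a product of copies. Here the buckets are simply intervals of
equal length on the $\log\log$ scale, and they do not depend on $N$.

\begin{lem}\label{lem:lower}
Let $\cG$ be a uniform $k$-cosunflower-free family on a set of $n\ge0$ points.
Then, for every $\theta>0$,
\[
\sum_{G\in\cG}\theta^{|G|}\le e^{\gamma_k\theta n}.
\]
\end{lem}

\begin{proof}
We may suppose that $\varnothing\ne\cG\subseteq\binom{[n]}r$ with $r\ge1$, since
otherwise the sum is at most $1$. For integers $j,t\ge1$ define
\begin{align*}
P_j&:=\{p:\ \theta(j-1)<\log\log p\le\theta j\},\\
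D_t&:=\Bigl\{\prod_{u\in G}p_u:\ G\in\cG,\ p_u\in P_{(t-1)n+u}\text{ for each }u\in G\Bigr\}.
\end{align*}
The buckets $P_j$ are disjoint, and $h(P_j)\to\theta$ by~\eqref{eq:mertens}. Hence
\begin{equation}\label{eq:block}
h(D_t)=\sum_{G\in\cG}\prod_{u\in G}h(P_{(t-1)n+u})\longrightarrow|\cG|\theta^r
\qquad(t\to\infty).
\end{equation}

\begin{claim}\label{claim:equal}
If $d_1,\dots,d_k\in D_t$, not necessarily distinct, satisfy $\lcm(d_i,d_j)=m$ for
all $i<j$, then $d_1=\dots=d_k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:equal}]
Let $G_i\in\cG$ index the buckets used by $d_i$. For all $i<j$, the union
$G_i\cup G_j$ indexes the buckets used by $m$. As $\cG$ has no $k$-cosunflower, two
of the $G_i$ are equal, so $m$ uses exactly $r$ buckets.

A prime factor of $m$ divides all but at most one of the $d_i$. Since $k\ge3$, any
two prime factors of $m$ divide a common $d_i$, and therefore lie in different
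buckets. Thus the squarefree number $m$ has exactly $r$ prime factors. Each $d_i$
divides $m$ and also has $r$ prime factors, so $d_i=m$.
\end{proof}

By~\eqref{eq:block} we can fix $s$ with $D_t\ne\varnothing$ for all $t\ge s$. For
$T\ge s$, let $A_T:=D_sD_{s+1}\cdots D_T$ be the set of products with one factor
from each of $D_s,\dots,D_T$. These sets use disjoint sets of primes, so the
factorization is unique and least common multiples are computed factor by factor.
Claim~\ref{claim:equal} now shows that $A_T$ is LCM-$k$-free, and
\eqref{eq:block} gives
\[
\log h(A_T)=\sum_{t=s}^T\log h(D_t)=\bigl(\log(|\cG|\theta^r)+o(1)\bigr)T.
\]
Every $a\in A_T$ satisfies
$\log a\le r\sum_{t=1}^Te^{\theta nt}\ll e^{\theta nT}$. For each large $N$ we can
therefore choose $T=(\log\log N)/(\theta n)+O(1)$ with $A_T\subseteq[N]$. Then
$f_k(N)\ge h(A_T)$, and so $\gamma_k\ge\log(|\cG|\theta^r)/(\theta n)$, as required.
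\end{proof}

For $1\le r\le n$, apply the lemma to a family of $r$-sets of size $M_k(n,r)$, with
$\theta=eM_k(n,r)^{-1/r}$. It reads $e^r\le e^{\gamma_k\theta n}$, that is,
\begin{equation}\label{eq:finite}
\gamma_k\ge\frac r{en}M_k(n,r)^{1/r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Following~\cite{TZ25,LYZ26}, we use all sets of size $r:=k-2$. If $r$-sets
$S_1,\dots,S_k$ formed a $k$-cosunflower with union $U$, then
$U\setminus S_2,\dots,U\setminus S_k$ would be $k-1$ pairwise disjoint nonempty
subsets of $S_1$, which is impossible. Hence $M_k(n,r)=\binom nr$, and letting
$n\to\infty$ in~\eqref{eq:finite} gives $\gamma_k\ge r/(e(r!)^{1/r})=c_k$.
\end{proof}

\section{An upper bound via Euler products}\label{sec:upper}

The families $\cF_m$ in the next proof come from~\cite{TZ25}, and the weight $z$
from~\cite{Ch26,LYZ26}. Only $z=1$ is needed before Section~\ref{sec:exponent}.

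\begin{lem}\label{lem:upper}
Let $z,\lambda,C>0$. Suppose that $\sum_{S\in\cF}z^{|S|}\le C\lambda^n$ for all
$n\ge0$ and all $k$-sunflower-free $\cF\subseteq2^{[n]}$. Then
$f_k(N)\ll(\log N)^{\lambda-z}$.
\end{lem}

\begin{proof}
Let $A\subseteq[N]$ be LCM-$k$-free, and let $m$ run over the positive integers
with no prime factor exceeding $N$. Write $q_S:=\prod_{p\in S}p$, and let $\cF_m$
consist of the sets $S$ of prime factors of $m$ for which $m/q_S\in A$. Since
$\lcm(m/q_S,m/q_{S'})=m/q_{S\cap S'}$, the family $\cF_m$ is $k$-sunflower-free.
Expanding the product and grouping the terms $z^{|S|}/(aq_S)$ by $m=aq_S$, we get
\[
h(A)\prod_{p\le N}\Bigl(1+\frac zp\Bigr)
=\sum_m\frac1m\sum_{S\in\cF_m}z^{|S|}
\le C\sum_m\frac{\lambda^{\omega(m)}}m
=C\prod_{p\le N}\Bigl(1+\frac\lambda{p-1}\Bigr).
\]
Now apply~\eqref{eq:euler} to both products.
\end{proof}

\section{Capacity bounds and the equivalence at full density}\label{sec:equivalence}

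\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $\lambda>\muk$ there is a $C$ with $F_k(n)\le C\lambda^n$ for all $n\ge0$.
The upper bound thus follows from Lemma~\ref{lem:upper} with $z=1$.

For the lower bound, take a largest $k$-sunflower-free family on $[n]$, keep the
members of its most frequent size, and pass to complements. This gives a uniform
$k$-cosunflower-free family $\cG$ with $|\cG|\ge F_k(n)/(n+1)$. For
$K\subseteq[n]$, the \emph{link}
\[
\cG_K:=\{G\setminus K:\ K\subseteq G\in\cG\}
\]
is a uniform family on $n-|K|$ points. It is $k$-cosunflower-free, because
restoring $K$ to the members of a $k$-cosunflower in $\cG_K$ would give one in
$\cG$. We expand $1=((1-\theta)+\theta)^{|G|}$ for each $G\in\cG$ and apply
Lemma~\ref{lem:lower} to each link:
\begin{align*}
|\cG|&=\sum_{G\in\cG}\sum_{K\subseteq G}(1-\theta)^{|K|}\theta^{|G\setminus K|}
=\sum_{K\subseteq[n]}(1-\theta)^{|K|}\sum_{H\in\cG_K}\theta^{|H|}\\
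&\le\sum_{K\subseteq[n]}(1-\theta)^{|K|}e^{\gamma_k\theta(n-|K|)}
=\bigl(1-\theta+e^{\gamma_k\theta}\bigr)^n.
\end{align*}
Taking $n$th roots and letting $n\to\infty$ proves~\eqref{eq:key}. Equivalently,
$\gamma_k\ge\frac1\theta\log(\muk-1+\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
If $\muk=2$, then Theorem~\ref{thm:main} gives
$\gamma_k\ge\frac1\theta\log(1+\theta)$ for all $0<\theta\le1$. Letting
$\theta\to0$ yields $\gamma_k\ge1$. Since $f_k(N)\le1+\log N$, it follows that
$f_k(N)=(\log N)^{1-o(1)}$. Conversely, if $f_k(N)=(\log N)^{1-o(1)}$, then the
upper bound in Theorem~\ref{thm:main} requires $\muk\ge2$, so $\muk=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantitative}]
The second inequality follows from the upper bound in Theorem~\ref{thm:main}. For
the first, we may assume that $\theta:=1-\gamma_k$ is positive. Taylor's theorem
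and the estimate $\gamma_k^2e^{\gamma_k\theta}\le(1-\theta)e^\theta\le1$ give
$e^{\gamma_k\theta}\le1+\gamma_k\theta+\theta^2/2$. Substituting this
into~\eqref{eq:key}, we obtain $\muk\le2-\theta^2/2$.
\end{proof}

\section{The exact exponent}\label{sec:exponent}

As in~\cite{LYZ26}, the upper and lower bounds meet when the weight $z$ tends to
infinity.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Denote the supremum by $\sigma$. By~\eqref{eq:finite} we have $\sigma\le\gamma_k$.
Fix $z>0$. For $1\le r\le n$, the definition of $\sigma$ and the inequality
$ex\le e^x$ give
\[
M_k(n,r)z^{-r}\le\Bigl(\frac{e\sigma n}{rz}\Bigr)^r\le e^{\sigma n/z},
\]
and also $M_k(n,0)=1\le e^{\sigma n/z}$. By complementation, a $k$-sunflower-free
family $\cF\subseteq2^{[n]}$ has at most $M_k(n,r)$ members of size $n-r$. Therefore
\[
\sum_{S\in\cF}z^{|S|}\le\sum_{r=0}^nM_k(n,r)z^{n-r}\le(n+1)\bigl(ze^{\sigma/z}\bigr)^n,
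\]
and Lemma~\ref{lem:upper} applies with every $\lambda>ze^{\sigma/z}$. We conclude that
\[
\sigma\le\gamma_k\le\limsup_{N\to\infty}\frac{\log f_k(N)}{\log\log N}
\le z\bigl(e^{\sigma/z}-1\bigr).
\]
The last expression tends to $\sigma$ as $z\to\infty$, which proves both assertions.
\end{proof}

\end{document}
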